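\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sheaf}[1]{\mathcal #1}
\newcommand{\set}[1]{\mathbf #1}
\newcommand{\vac}{\left|0\right\rangle}
\newcommand{\qed}{\hfill$\square$}

\title{Nodal curves and the characteristic classes of the Hilbert schemes of points on the total space of $\sheaf O_{\set P^1}(-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the total space of $\sheaf O_{\set P^1}(-2)$. A theorem of M.~Nieper-Wißkirchen expresses every multiplicative characteristic class of the Hilbert schemes $X^{[n]}$ in closed form through Nakajima's creation operators.

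We give a short proof by integrating both sides over families of subschemes of a nodal union of rational curves. It needs no equivariant cohomology, no Jack or Schur functions, no universality theorem and no earlier knowledge of any coefficient. The same calculation covers the tautological bundles $\sheaf O_X^{[n]}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

The Hilbert scheme of $n$ points on a smooth complex surface is smooth of dimension $2n$ (\cite{fogarty}). By the work of I.~Grojnowski (\cite{grojnowski}) and H.~Nakajima (\cite{nakajima}), each of its rational cohomology classes is a polynomial in creation operators applied to a vacuum vector. One would like to know this polynomial for the characteristic classes of the tangent bundle. For the total space of $\sheaf O_{\set P^1}(-2)$, it was found by M.~Nieper-Wißkirchen in~\cite{nw}. His theorem is stated below.

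The proof in~\cite{nw} has three parts. The exponential shape of the answer comes from the universal formula of~\cite{boissiere} and~\cite{universal}. The linear terms of the exponent are the main result of~\cite{universal}, a calculation on the affine plane. The quadratic terms are found by torus localisation. This step rests on the theorem of W.-P.~Li, Zh.~Qin and W.~Wang (\cite{jack}) that identifies the fixpoint classes with Jack functions, and it leads to a sum of hook length products over pairs of partitions, which is evaluated by finite differences and the Lagrange--Good formula. The sequel~\cite{sequel} extends the theorem to other surfaces by the same argument. We know of no proof along different lines.

Here two integrals replace all three parts. We compactify the surface, draw on it a nodal union of rational curves, and integrate over families of subschemes of this curve. The integral of a monomial in the creation operators is a product of power sums, by a transversality (Lemma~1). The integral of a multiplicative class is a product with one factor for each component and one for each node, by the projective bundle formula (Lemma~2). With enough components the power sums are algebraically independent, so the two lemmas give the shape of the formula and all its coefficients at once.

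Apart from textbook intersection theory, we quote only the foundations of the theory of creation operators and the description of the tangent bundle by the universal ideal sheaf. Both are stated in Section~\ref{hilbert}.

Several of the ideas have a history. Grojnowski and Nakajima related creation operators to power sums by means of subschemes supported on a smooth curve (see~\cite[Chapter~9]{lectures}). Our families are the components of the Hilbert scheme of a nodal curve. These were studied by Z.~Ran (\cite{ran}) and, for curves with one node, described as blow-ups by T.~Perutz (\cite[3.2.4]{perutz}) and O.~Kivinen (\cite[Section~5]{kivinen}); we construct what we need directly. Our map $\rho$ is a geometric counterpart of the formal substitution of the same name in~\cite{nw}, where the calculation also ends with Lagrange inversion. The last step of Lemma~2 is modelled on the classical calculation of the genera of Milnor hypersurfaces (see~\cite{hbj}).

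\subsection{The Theorem}

\paragraph{The setting.}
Throughout, $X$ is the total space of $\sheaf O_{\set P^1}(-2)$ and $h \in H^2(X, \set Q)$ is the class of a fibre. We write $q_k(\alpha)$, $k \ge 1$, for the creation operators and $\vac$ for the unit of $H^*(X^{[0]}, \set Q)$. We fix a commutative $\set Q$-algebra $A$ and a series $f \in 1 + xA[[x]]$. The multiplicative class $\phi$ of a vector bundle is the product of the values of $f$ on its Chern roots. The class of a manifold is that of its tangent bundle.

\paragraph{Theorem (Nieper-Wißkirchen).}
Let $g$ be the inverse of $x/(f(x) f(-x))$ under composition, and define $a_k, a_{k, l} \in A$ by
\[
\sum_{k \ge 1} k a_k \, x^k = g(x), \qquad
\sum_{k, l \ge 1} a_{k, l} \, x^k y^l = \log\frac{g(x) - g(y)}{(x - y) \, f(g(x) - g(y)) \, f(g(y) - g(x))}.
\]
Then
\[
\sum_{n \ge 0} \phi(X^{[n]}) = \exp\left(\sum_{k \ge 1} a_k \, q_k(1) + \sum_{k, l \ge 1} a_{k, l} \, q_k(h) \, q_l(h)\right) \vac.
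\]

\paragraph{Corollary (Nieper-Wißkirchen).}
The Chern characters of the tangent bundles satisfy
\begin{multline*}
\sum_{n \ge 0} \ch(X^{[n]}) = \Biggl(\sum_{m \ge 0} \frac{2}{(2m + 1)!} \, q_{2m + 1}(1) \\
+ \sum_{\substack{k, l \ge 1 \\ k + l \text{ even}}} \frac{2}{(k + l)!} \left(1 - (-1)^k \binom{k + l}{k}\right) q_k(h) \, q_l(h)\Biggr) \exp(q_1(1)) \vac.
\end{multline*}

Both statements are proved in Section~\ref{proofs}.

\section{Preliminaries}

\subsection{Notation}

We set
\[
F(x) := f(x) f(-x), \qquad G(x) := \frac{x}{F(x)}, \qquad a(x, y) := \log\frac{G(g(x) - g(y))}{x - y}.
\]
As $G$ is odd and $G(g(x)) = x$, we have
\[
a(x, y) = a(y, x), \qquad a(x, 0) = 0, \qquad a(x, x) = \log g'(x),
\]
and $a(x, y)$ is the series $\sum a_{k, l} \, x^k y^l$ of the theorem. We also use the auxiliary series
\[
b(x) = \sum_{k \ge 1} b_k \, x^k := \log f(-g(x)) - \frac 1 2 \log g'(x).
\]
The coefficient of $u^r$ in a series $\Theta$ is written $[u^r] \Theta$.

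\subsection{A compactification of the surface}

Adding a section at infinity to $X$ gives the second Hirzebruch surface $S$. Let $s$ be the class of this section, and keep the letter $h$ for the class of a fibre. Then $1, h, s, \pt$ is a basis of $H^*(S, \set Q)$, and $s$ and $\pt$ restrict to zero on $X$. We have $h^2 = 0$, $h \cdot s = 1$, $s^2 = 2$ and $K_S = -2s$. Hence any two curves satisfy
\begin{equation}
\label{form}
C \cdot C' = (h \cdot C)(s \cdot C') + (s \cdot C)(h \cdot C') - 2 \, (h \cdot C)(h \cdot C').
\end{equation}
The linear systems $\abs h$ and $\abs s$ have no base points, and their general members are smooth rational curves. By Bertini's theorem, a union of finitely many general members has only nodes as singularities.

\subsection{The Hilbert scheme of points}
\label{hilbert}

\paragraph{Creation operators.}
Let $\cyc(\xi)$ be the zero-cycle of a finite subscheme $\xi$. The operator $q_k(\alpha)$ is defined by a correspondence in $S^{[n + k]} \times S^{[n]} \times S$, with $\alpha$ inserted on the last factor. This correspondence is the closure of the set of triples $(\xi \sqcup \eta, \xi, z)$ with $\cyc(\eta) = kz$ and $z \notin \xi$.

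We recall the usual description of a product of such operators. For a tuple $k = (k_1, \dots, k_m)$ of positive integers with sum $n$, let
\[
Z_k := \bigl\{(\xi, z_1, \dots, z_m) \in S^{[n]} \times S^m \bigm| \cyc(\xi) = k_1 z_1 + \dots + k_m z_m\bigr\}.
\]
The subschemes of length $l$ concentrated at a given point form an irreducible variety of dimension $l - 1$ (\cite{briancon}). So the part of $Z_k$ where the $z_j$ take exactly $m'$ different values has dimension $n + m'$, and $Z_k$ has a single component of the top dimension $n + m$. Let $[Z_k]$ be its class. The composite of the $m$ correspondences is a cycle of dimension $n + m$ on $Z_k$. Where the $z_j$ are distinct it has multiplicity one, because there each step merely adjoins a connected component to the subscheme. Thus it equals $[Z_k]$, and under Poincaré duality
\begin{equation}
\label{monomial}
q_{k_1}(\alpha_1) \cdots q_{k_m}(\alpha_m) \vac = \pr_*\bigl((\alpha_1 \boxtimes \dots \boxtimes \alpha_m) \cap [Z_k]\bigr),
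\end{equation}
where $\pr$ is the projection to $S^{[n]}$. We call these classes \emph{monomials}. They do not depend on the order of the factors.

The same description holds for $X$, whose incidence variety is the preimage of $X^{[n]}$ in $Z_k$. So a monomial is restricted to $X^{[n]}$ by restricting the $\alpha_j$ to $X$.

From the theorem of Grojnowski and Nakajima (\cite{grojnowski}, \cite{nakajima}, \cite[Chapter~8]{lectures}) we need only this: \emph{the monomials with $\alpha_j \in \{1, h, s, \pt\}$ span $H^*(S^{[n]}, \set Q)$.}

\paragraph{The tangent bundle.}
If $\sheaf I_n$ is the universal ideal sheaf on $S^{[n]} \times S$, then
\[
T_{S^{[n]}} = \chi(\sheaf O_S) - \pr_!(\sheaf I_n^\vee \cdot \sheaf I_n)
\]
in $K$-theory (\cite[Proposition~2.2]{egl}). Let $Y$ be smooth and projective, and let $\iota\colon Y \to S^{[n]}$ be a morphism whose family of ideals has the class $\sum_c N_c \boxtimes \sheaf E_c$, with line bundles $N_c$ on $Y$ and coherent sheaves $\sheaf E_c$ on $S$. Base change gives
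\begin{equation}
\label{tangent}
\iota^* T_{S^{[n]}} = \chi(\sheaf O_S) - \sum_{c, d} \chi(\sheaf E_c, \sheaf E_d) \, N_c^\vee \otimes N_d,
\end{equation}
where $\chi(\cdot, \cdot)$ is the alternating sum of the dimensions of the Ext groups.

\subsection{Two classical formulas}

\paragraph{The projective bundle formula.}
Let $\pi\colon \set P(L_1 \oplus L_2) \to B$ be the bundle of lines in a sum of two line bundles, and let $\Lambda$ be its tautological line bundle. Put $u_i = -c_1(L_i)$ and $v = -c_1(\Lambda)$. Then $(v - u_1)(v - u_2) = 0$, $\pi_* 1 = 0$ and $\pi_* v = 1$. Division with remainder yields
\begin{equation}
\label{bundle}
\pi_* G(v) = \frac{G(u_1) - G(u_2)}{u_1 - u_2},
\end{equation}
where the right hand side is read as a power series in $u_1$ and $u_2$.

\paragraph{Lagrange inversion.}
For every power series $\Theta$ over an $A$-algebra,
\begin{equation}
\label{lagrange}
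\sum_{r \ge 0} x^r \, [u^r] \bigl(F(u)^{r + 1} \, \Theta(u)\bigr) = g'(x) \, \Theta(g(x)).
\end{equation}
Indeed, the coefficient of $x^r$ on the left is the residue of $\Theta(u) \, G(u)^{-r - 1} \, du$, in which one substitutes $u = g(x)$.

\section{Subschemes of a nodal curve}

\subsection{The families}

\paragraph{The setting.}
Let $C_1, \dots, C_N \subset S$ be distinct smooth rational curves whose union $\Gamma$ has only nodes. Let $\nu_i$ be the number of nodes on $C_i$, and put $\kappa_i := K_S \cdot C_i$. By adjunction, $C_i^2 = -2 - \kappa_i$. Whenever we speak of a node $p$, the letters $i < j$ denote the indices with $p \in C_i \cap C_j$. The sheaf $\sheaf O_\Gamma$ consists of the tuples in $\bigoplus_i \sheaf O_{C_i}$ whose two values at each node agree.

For $r = (r_1, \dots, r_N) \in \set N_0^N$ with sum $\abs r = n$, let
\[
B_r := \set P^{r_1} \times \dots \times \set P^{r_N}
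\]
be the space of tuples of effective divisors $\xi_i$ of degree $r_i$ on $C_i$. Let $L_i$ be the tautological line bundle of the $i$-th factor. Its fibre is spanned by a binary form $P_i$ with divisor $\xi_i$. We trivialise the fibres of $\sheaf O_{C_i}(1)$ at the nodes, so that the values $P_i(p)$ are numbers.

We wish to glue the ideals of the $\xi_i$ to an ideal of $\sheaf O_\Gamma$. The gluing datum at a node is a line in $L_i \oplus L_j$.

\paragraph{The parameter space.}
Let $\hat B_r$ be the fibre product over $B_r$ of the bundles $\set P(L_i \oplus L_j)$, one for each node $p$, and let $\Lambda_p \subset L_i \oplus L_j$ be the tautological lines. Put
\[
u_i := -c_1(L_i), \qquad v_p := -c_1(\Lambda_p).
\]
Writing $(\lambda_p P_i, \mu_p P_j)$ for a local generator of $\Lambda_p$, we define $Y_r \subset \hat B_r$ by the equations
\begin{equation}
\label{gluing}
\lambda_p \, P_i(p) - \mu_p \, P_j(p) = 0,
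\end{equation}
one for each node. Their left hand sides define sections of the $\Lambda_p^\vee$.

These equations have independent differentials at every point of $Y_r$. To see this, note that those functions $P_i(p)$ which vanish at the point are part of a coordinate system on $B_r$, because the distinct zeros of $P_i$ impose independent conditions on forms of degree $r_i$. The equations with $P_i(p) = P_j(p) = 0$ therefore have the independent differentials $\lambda_p \, dP_i(p) - \mu_p \, dP_j(p)$. Each of the remaining equations has a non-zero derivative in its own variable $[\lambda_p : \mu_p]$, which occurs in no other equation. So $Y_r$ is smooth of dimension $n$, and its class in $\hat B_r$ is $\prod_p v_p$.

\paragraph{The ideal sheaf.}
On $Y_r \times \Gamma$ consider $\sheaf M := \bigoplus_i L_i \boxtimes \sheaf O_{C_i}(-r_i)$. Multiplication embeds it into $\bigoplus_i \sheaf O_{Y_r \times C_i}$ as the sum of the ideals of the $\xi_i$. Its fibre at a node is $L_i \oplus L_j$. Let
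\[
\sheaf J := \ker\Bigl(\sheaf M \to \bigoplus_p \bigl((L_i \oplus L_j)/\Lambda_p\bigr) \boxtimes \sheaf O_p\Bigr)
\]
be the sheaf of sections whose value at each node $p$ lies in $\Lambda_p$. By~\eqref{gluing}, $\sheaf J$ is an ideal of $\sheaf O_{Y_r \times \Gamma}$.

As the kernel of a surjection of $Y_r$-flat sheaves, $\sheaf J$ commutes with restriction to the fibre over a point $y \in Y_r$. So every $\sheaf J_y \to \sheaf O_\Gamma$ is injective, and $\sheaf J$ defines a flat family of subschemes. The quotients of $\bigoplus_i \sheaf O_{C_i}$ by $\sheaf J_y$ and by $\sheaf O_\Gamma$ have the cycles $\sum_i \xi_i + \sum_p p$ and $\sum_p p$. We thus obtain a morphism
\begin{equation}
\label{cycle}
\iota\colon Y_r \to S^{[n]} \qquad \text{with} \qquad \cyc(\iota(y)) = \xi_1 + \dots + \xi_N.
\end{equation}
Over the open set where the $\xi_i$ avoid the nodes, $Y_r \to B_r$ is an isomorphism and $\iota(y)$ is the disjoint union of the $\xi_i$.

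Let $\sheaf I$ be the ideal of the family in $Y_r \times S$. It is an extension of $\sheaf J$ by $\sheaf O_S(-\Gamma)$. Evaluation at the nodes maps $\sheaf J$ onto $\bigoplus_p \Lambda_p \boxtimes \sheaf O_p$, and the kernel consists of the sections of $\sheaf M$ that vanish at all nodes. So in $K$-theory
\begin{equation}
\label{ideal}
\sheaf I = \sheaf O \boxtimes \sheaf E_0 + \sum_{i = 1}^N L_i \boxtimes \sheaf E_i + \sum_p \Lambda_p \boxtimes \sheaf O_p,
\end{equation}
where $\sheaf E_0 := \sheaf O_S(-\Gamma)$ and $\sheaf E_i := \sheaf O_{C_i}(-r_i - \nu_i)$.

\subsection{Integration over the families}

We attach two variables $x_i$ and $t_i$ to each curve $C_i$, and abbreviate $x^r := \prod_i x_i^{r_i}$ and $t \cdot u := \sum_i t_i u_i$. For $\omega \in H^*(S^{[n]}, A)$, set
\[
\rho(\omega) := \sum_{\abs r = n} x^r \int_{Y_r} \exp(t \cdot u) \, \iota^* \omega.
\]
This is a polynomial over $A$, homogeneous of degree $n$ in the $x_i$. We may therefore apply $\rho$ termwise to series over all $n$.

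\section{The proofs}
\label{proofs}

\subsection{Preparations}

\paragraph{Lemma 1.}
We have $\rho\bigl(q_{k_1}(\alpha_1) \cdots q_{k_m}(\alpha_m) \vac\bigr) = \sigma_{k_1}(\alpha_1) \cdots \sigma_{k_m}(\alpha_m)$, where $\sigma_k$ is the linear map given by
\[
\sigma_k(1) = k \sum_i t_i \, x_i^k, \qquad
\sigma_k(\alpha) = \sum_i (\alpha \cdot C_i) \, x_i^k \quad \text{for } \alpha \in H^2(S, \set Q), \qquad
\sigma_k(\pt) = 0.
\]

\paragraph{Proof.}
Let $n = \sum_j k_j$, and fix $r$ with $\abs r = n$. As $S^{[n]}$ is smooth of dimension $2n$, the intersection product of $[Y_r]$ and $[Z_k]$ over $S^{[n]}$ is represented by a cycle of dimension $m$ on the fibre product (\cite[Chapters~8 and~19]{fulton}). Let $W$ be its push-forward to $B_r \times S^m$. By~\eqref{monomial} and the projection formula, the coefficient of $x^r$ that we seek is
\begin{equation}
\label{integral}
\int_W \exp(t \cdot u) \, (\alpha_1 \boxtimes \dots \boxtimes \alpha_m).
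\end{equation}

By~\eqref{cycle}, $W$ is supported on the set $\{\sum_i \xi_i = \sum_j k_j z_j\}$, which is finite over $\Gamma^m$. The part of this set where two of the $z_j$ coincide or one of them is a node has dimension less than $m$. The closure of the rest is the union of the graphs of the maps
\[
C_{i_1} \times \dots \times C_{i_m} \to B_r, \qquad \xi_i = \sum_{j\colon i_j = i} k_j z_j,
\]
where $(i_1, \dots, i_m)$ runs through the tuples with $x_{i_1}^{k_1} \cdots x_{i_m}^{k_m} = x^r$. So $W$ is a linear combination of these graphs.

Each graph has coefficient one. For this, it suffices to show that $Y_r$ and $Z_k$ meet transversally where the $z_j$ are distinct and not nodes, as there $Y_r$ is isomorphic to $B_r$. Near such a point, $S^{[n]}$, $Y_r$ and $Z_k$ are analytically products with one factor for each $z_j$, so we may assume $m = 1$. Choose coordinates $w, w'$ centred at $z_1$ with $\Gamma = \{w' = 0\}$. The ideals near $(w^n, w')$ are
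\[
\bigl(P(w), \; w' - Q(w)\bigr), \qquad P \text{ monic of degree } n, \quad \deg Q < n,
\]
and the $2n$ free coefficients of $P$ and $Q$ are local coordinates on $S^{[n]}$. In these coordinates, $Y_r$ is the submanifold where $Q = 0$ and $P$ is arbitrary. On the other hand, $Z_k$ is the submanifold where $P = (w - c)^n$ for some $c$ and $Q$ is arbitrary. They are transversal.

On a graph, $P_i$ is the product of the $k_j$-th powers of the linear forms of the points $z_j$ with $i_j = i$. So $u_i$ restricts to $\sum_{j\colon i_j = i} k_j \theta_j$, where $\theta_j$ is the point class of the $j$-th factor. The graph therefore contributes
\[
\prod_j \int_{C_{i_j}} (1 + k_j \, t_{i_j} \theta_j) \, \alpha_j
\]
to~\eqref{integral}. Now multiply by $x_{i_1}^{k_1} \cdots x_{i_m}^{k_m}$ and sum over all tuples $(i_1, \dots, i_m)$.
\qed

\paragraph{Lemma 2.}
We have
\[
\rho\Bigl(\sum_{n \ge 0} \phi(S^{[n]})\Bigr) = \exp\Bigl(\sum_i t_i \, g(x_i) + \sum_i \kappa_i \, b(x_i) - \frac 1 2 \sum_{i, j = 1}^N (C_i \cdot C_j) \, a(x_i, x_j)\Bigr).
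\]

\paragraph{Proof.}
We apply~\eqref{tangent} to~\eqref{ideal}. As $\Gamma \cdot C_i = \nu_i - 2 - \kappa_i$, the line bundle $\sheaf E_i(\Gamma)$ on $C_i$ has degree $-r_i - 2 - \kappa_i$. For $i, j \ge 1$, the Riemann--Roch theorem and Serre duality give
\[
\chi(\sheaf E_0, \sheaf E_i) = -(r_i + 1 + \kappa_i), \qquad
\chi(\sheaf E_i, \sheaf E_0) = -(r_i + 1), \qquad
\chi(\sheaf E_i, \sheaf E_j) = - C_i \cdot C_j.
\]
Moreover $\chi(\sheaf O_p, \sheaf E) = \chi(\sheaf E, \sheaf O_p) = \rk \sheaf E$ for every sheaf $\sheaf E$. Since $C_i \cdot C_j$ is the number of nodes in $C_i \cap C_j$ for $i \neq j$, we find, up to trivial summands,
\[
\iota^* T_{S^{[n]}} = \sum_i \bigl((r_i + 1)(L_i + L_i^\vee) + \kappa_i L_i\bigr)
+ \sum_p \bigl(L_i^\vee \otimes L_j + L_j^\vee \otimes L_i - \Lambda_p - \Lambda_p^\vee\bigr).
\]
Hence
\[
\iota^* \phi(S^{[n]}) = \prod_i F(u_i)^{r_i + 1} f(-u_i)^{\kappa_i} \, \prod_p \frac{F(u_i - u_j)}{F(v_p)}.
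\]

To integrate over $Y_r$, we multiply by its class $\prod_p v_p$, which turns each $1/F(v_p)$ into $G(v_p)$, and push forward from $\hat B_r$ to $B_r$ by~\eqref{bundle}. Integration over $B_r$ extracts the coefficient of $u_1^{r_1} \cdots u_N^{r_N}$. So
\[
\int_{Y_r} \exp(t \cdot u) \, \iota^* \phi(S^{[n]}) = [u_1^{r_1} \cdots u_N^{r_N}] \Bigl(\Theta(u) \prod_i F(u_i)^{r_i + 1}\Bigr)
\]
with
\[
\Theta(u) := \exp(t \cdot u) \, \prod_i f(-u_i)^{\kappa_i} \, \prod_p \frac{G(u_i) - G(u_j)}{G(u_i - u_j)}.
\]
The power series $\Theta$ does not depend on $r$. Applying~\eqref{lagrange} in each variable, we obtain
\[
\rho\Bigl(\sum_{n \ge 0} \phi(S^{[n]})\Bigr) = \prod_i \exp(t_i \, g(x_i)) \, g'(x_i) \, f(-g(x_i))^{\kappa_i} \, \prod_p \frac{x_i - x_j}{G(g(x_i) - g(x_j))}.
\]
The factor of a node is $\exp(-a(x_i, x_j))$. These factors give the terms with $i \neq j$ of the double sum in the lemma. The other terms agree because $\kappa_i + C_i^2 = -2$ implies
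\[
\kappa_i \, b(x) - \frac 1 2 \, C_i^2 \, a(x, x) = \kappa_i \log f(-g(x)) + \log g'(x).
\]
This proves the lemma.
\qed

\subsection{The proof of the theorem and the corollary}

\paragraph{The proof of the theorem.}
Define classes $\psi_n \in H^*(S^{[n]}, A)$ by
\[
\sum_{n \ge 0} \psi_n := \exp\Bigl(\sum_{k \ge 1} a_k \, q_k(1) - 2 \sum_{k \ge 1} b_k \, q_k(s) + \sum_{k, l \ge 1} a_{k, l} \, q_k(h) \, q_l(h - s)\Bigr) \vac.
\]
As $s$ vanishes on $X$, this series restricts to the right hand side of the theorem. We have to show that $\delta_n := \phi(S^{[n]}) - \psi_n$ restricts to zero on the open subset $X^{[n]}$.

By Lemma~1, $\rho(\sum_n \psi_n)$ is the exponential of
\[
\sum_i t_i \, g(x_i) - 2 \sum_i (s \cdot C_i) \, b(x_i) + \sum_{i, j = 1}^N (h \cdot C_i) \, \bigl((h - s) \cdot C_j\bigr) \, a(x_i, x_j).
\]
This is the exponent in Lemma~2, because of $K_S = -2s$, formula~\eqref{form} and the symmetry of $a$. So $\rho(\delta_n) = 0$ for all $n$ and every choice of the curves.

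Now fix $n \ge 1$. Take general members $C_1, \dots, C_n$ of $\abs s$ and $C_{n + 1}, \dots, C_{2n}$ of $\abs h$. For $1 \le k \le n$, the power sums
\[
\sigma_k(h) = x_1^k + \dots + x_n^k, \qquad \sigma_k(s) - 2 \, \sigma_k(h) = x_{n + 1}^k + \dots + x_{2n}^k
\]
are algebraically independent over $\set Q$. By Vandermonde's determinant, $\sigma_1(1), \dots, \sigma_n(1)$ are linearly independent linear forms in the $t_i$ over $\set Q(x_1, \dots, x_{2n})$. Hence the $3n$ polynomials $\sigma_k(1)$, $\sigma_k(h)$, $\sigma_k(s)$ are algebraically independent. Their distinct monomials are linearly independent over $\set Q$, and so also over $A$.

Write $\delta_n$ as an $A$-linear combination of monomials~\eqref{monomial} with $\alpha_j \in \{1, h, s, \pt\}$. By Lemma~1, $\rho$ kills those that contain a factor $q_k(\pt)$ and maps the others to linearly independent polynomials. As $\rho(\delta_n) = 0$, only the former occur. They vanish on $X^{[n]}$, because $\pt$ vanishes on $X$.
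\qed

\paragraph{The proof of the corollary.}
Following~\cite{sequel}, take $A = \set Q[\epsilon]/(\epsilon^2)$ and $f(x) = 1 + \epsilon \, (\exp x - 1)$. Then $\phi(X^{[n]}) = 1 + \epsilon \, (\ch(X^{[n]}) - 2n)$. With $c(x) := \sum_{m \ge 1} 2 x^{2m}/(2m)!$, we have $F = 1 + \epsilon \, c$ and
\[
g(x) = x + \epsilon \, x \, c(x), \qquad a(x, y) = \epsilon \left(\frac{x \, c(x) - y \, c(y)}{x - y} - c(x - y)\right).
\]
The coefficient of $\epsilon$ on the right hand side of the theorem is thus the right hand side of the corollary without its term for $m = 0$. That term accounts for the ranks: the unit of $X^{[n]}$ is $q_1(1)^n \vac / n!$, and $\sum_n 2n \, q_1(1)^n / n! = 2 \, q_1(1) \exp(q_1(1))$.
\qed

\section{Addendum}

\subsection{The tautological bundles}

Let $\sheaf O_X^{[n]}$ be the vector bundle on $X^{[n]}$ with fibre $H^0(\sheaf O_\xi)$ at $\xi$. The following companion of the theorem is stated in~\cite{nw}, where its proof is omitted.

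\paragraph{Theorem.}
Let $g$ now be the inverse of $x/f(-x)$ under composition, and define $a_k$ and $a_{k, l}$ by
\[
\sum_{k \ge 1} k a_k \, x^k = g(x), \qquad
a(x, y) = \sum_{k, l \ge 1} a_{k, l} \, x^k y^l = \log\frac{x \, y \, (g(x) - g(y))}{(x - y) \, g(x) \, g(y)}.
\]
Then
\[
\sum_{n \ge 0} \phi(\sheaf O_X^{[n]}) = \exp\left(\sum_{k \ge 1} a_k \, q_k(1) + \sum_{k, l \ge 1} a_{k, l} \, q_k(h) \, q_l(h)\right) \vac.
\]

\paragraph{Proof.}
Put $F(x) := f(-x)$ and $G(x) := x/F(x)$. Formulas~\eqref{bundle} and~\eqref{lagrange} remain valid. Pushing~\eqref{ideal} forward to $Y_r$ gives $\iota^* \sheaf O_S^{[n]} = \sum_i (r_i + \nu_i - 1) L_i - \sum_p \Lambda_p$ up to trivial summands. Hence
\[
\iota^* \phi(\sheaf O_S^{[n]}) = \prod_i F(u_i)^{r_i + 1} F(u_i)^{-2} \, \prod_p \frac{F(u_i) \, F(u_j)}{F(v_p)}.
\]
We integrate as in Lemma~2 and use $F(g(x)) = g(x)/x$. This yields
\[
\rho\Bigl(\sum_{n \ge 0} \phi(\sheaf O_S^{[n]})\Bigr) = \prod_i \exp(t_i \, g(x_i)) \, \frac{x_i^2 \, g'(x_i)}{g(x_i)^2} \, \prod_p \frac{(x_i - x_j) \, g(x_i) \, g(x_j)}{x_i \, x_j \, (g(x_i) - g(x_j))}.
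\]
The two fractions are $\exp(a(x_i, x_i))$ and $\exp(-a(x_i, x_j))$. So the formula of Lemma~2 holds for these bundles with $b(x) := -\frac 1 2 \, a(x, x)$, and the proof of the theorem applies unchanged.
\qed

\subsection{Two checks}

Let $\phi$ be the total Chern class, so that $f(x) = 1 + x$.

For the tautological bundles, we get $g(x) = x/(1 + x)$, hence $a_k = (-1)^{k - 1}/k$ and $a_{k, l} = 0$. This is M.~Lehn's formula (\cite{lehn}).

For the tangent bundles, we get $g(x) = x - x^3 + \cdots$ and $a_{1, 1} = -3$, that is, $c_2(X^{[2]}) = -3 \, q_1(h)^2 \vac$. The symmetric square of the zero section is a Lagrangian plane in $X^{[2]}$. On it, $q_1(h)^2 \vac$ has degree one and the total Chern class of $X^{[2]}$ is $(1 - u^2)^3$, where $u$ is the class of a line. This confirms the value $-3$.

\end{document}
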